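# The log cluster space of a Dynkin quiver is affine space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeland and Ruddat attach two complex manifolds to an ADE quiver: the log cluster space $\mathcal L$ and the cluster stability space $\mathcal S$. We determine both in every type, including $E_6,E_7,E_8$. We prove that $\mathcal L\cong\mathbb C^n$, with the cluster modular group acting linearly, and that $\mathcal S\cong\mathfrak h_{\rm reg}/W$, with central charges given by twisted periods.

## 1. Introduction

Let $Q$ be a connected ADE quiver with $n$ vertices. Let $W$ be its Weyl group, $\mathfrak h$ the complex reflection representation, $h$ the Coxeter number and $d_1,\dots,d_n$ the degrees. Basic invariants identify $\mathfrak h/W$ with $\mathbb C^n$. Put
$$m_j=\frac{2d_j}{h+2},\qquad\text{so that}\qquad \sum_j m_j=n .$$
Let $\mathcal X$ be the cluster Poisson variety of $Q$, $\mathbb G$ the cluster modular group and $T\in\mathbb G$ the Donaldson–Thomas element. Let $\mathcal D$ be the CY$_3$ category of $Q$ and $\operatorname{Br}$ its group of spherical twists.

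### Previous results

Bridgeland and Ruddat [BR, Theorems 1.1, 1.2] construct complex manifolds
$$\mathcal S\subset \mathcal X_{\mathbb R^t}\times\mathcal X_{\mathbb R^t},\qquad \mathcal L=\mathcal X_{\mathbb R_+}\times\mathcal X_{\mathbb R^t}.$$
They prove that $\mathcal S\cong\operatorname{Stab}(\mathcal D)/\operatorname{Br}$ and construct a local biholomorphism $\exp_{\mathcal L}\colon\mathcal L\to\mathcal X_{\mathbb C}$. A related real result is the earthquake theorem of [AIK].

In type $A$, they identify $\mathcal L$ with $\mathbb C^n$ and $\mathcal S$ with $\mathfrak h_{\rm reg}/W$, and they indicate analogous results in type $D$. These identifications use projective structures and quadratic differentials on a surface, through work of Sibuya [Si], Gupta–Mj [GM] and Bridgeland–Smith [BS]. They do not cover type $E$.

For the CY$_N$ category of $Q$, it is conjectured that $\operatorname{Stab}/\operatorname{Br}\cong\mathfrak h_{\rm reg}/W$, with central charges the twisted periods of parameter $(N-2)/2$. See Ikeda–Qiu [IQ, §1.2], who credit Takahashi with the link to Frobenius manifolds. The isomorphism is known for $N=2$ [B, BT] and, for all $N$, in type $A$ [BQS, I]. For $N=3$ in type $E$, the best result I know is that of Qiu–Woolf [QW], which determines the homotopy type.

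### New results

**Theorem A.** *There is a homeomorphism $F\colon\mathcal X_{\mathbb R^t}\times\mathcal X_{\mathbb R^t}\to\mathfrak h/W=\mathbb C^n$ which restricts to a biholomorphism*
$$\operatorname{Stab}(\mathcal D)/\operatorname{Br}\;\cong\;\mathcal S\;\xrightarrow{\ \sim\ }\;\mathfrak h_{\rm reg}/W .$$
*It satisfies $F_j(t\cdot p)=e^{m_jt}F_j(p)$ for $t\in\mathbb C$. As multivalued functions on $\mathfrak h_{\rm reg}$, the central charges satisfy*
$$\partial_\xi\partial_\eta Z=\frac12\sum_{\alpha>0}\frac{\alpha(\xi)\alpha(\eta)}{\alpha}\,\partial_{\alpha^\vee}Z\qquad(\xi,\eta\in\mathfrak h).\tag{1}$$

System (1) is the system for twisted periods with parameter $1/2$ [Du]. So Theorem A proves the case $N=3$ of the conjecture in all types.

In the next statement, $\mathcal L$ and $\mathcal X_{\mathbb R^t}\times\mathcal X_{\mathbb R^t}$ are both identified with $\mathbb R^{2n}$ by a fixed cluster chart, as in §2.

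**Theorem B.** *For a suitable choice of basic invariants, there is a biholomorphism $\Phi\colon\mathcal L\to\mathbb C^n$ with the following properties.*

1. *$\Phi_j(p)=F_j(p)+O(|p|^{m_j-\delta})$ as $p\to\infty$, for some $\delta>0$.*
2. *The holomorphic functions on $\mathcal L$ of growth $O(|p|^d)$ are the polynomials in $\Phi$ of weighted degree at most $d$, where $\Phi_j$ has weight $m_j$.*
3. *$\mathbb G$ acts linearly, and $T$ multiplies $\Phi_j$ by $\omega^{d_j}$, where $\omega=e^{2\pi\mathrm i/(h+2)}$.*
4. *$d\Phi_1\wedge\dots\wedge d\Phi_n$ is a constant multiple of the pull-back of the cluster volume form $\pm\bigwedge_j d\log X_j$.*

In particular, Sibuya's Stokes map has an analogue in every type.

**Corollary C.** *The map $\mathcal E=\exp_{\mathcal L}\circ\,\Phi^{-1}\colon\mathbb C^n\to\mathcal X_{\mathbb C}$ is a local biholomorphism, and*
$$\mathcal E(\omega^{d_1}z_1,\dots,\omega^{d_n}z_n)=T\,\mathcal E(z).$$
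*Every regular function $\vartheta$ on $\mathcal X$ satisfies $\log|\vartheta\circ\mathcal E|\le C_\vartheta\big(1+\sum_j|z_j|^{(h+2)/2d_j}\big)$.*

### Method

We regard $\mathcal X_{\mathbb R^t}\times\mathcal X_{\mathbb R^t}$ as the cone at infinity of $\mathcal L$. We show that $\mathcal L$ is Stein (§3) and prove a Hölder estimate that is uniform at all scales (§4). This lets us move holomorphic functions between $\mathcal L$ and the cone by $L^2$ methods, an idea borrowed from Donaldson–Sun [DS]. We identify the cone by induction on $n$ (§5), and then lift its coordinates to $\mathcal L$ (§6).

## 2. Setting and quoted results

In §§2–4, $Q$ may be any disjoint union of ADE quivers. Constants $c,C>0$ do not depend on the parameter $\epsilon$ introduced below.

### The spaces $\mathcal L_\epsilon$

A cluster $s$ is a set of $n$ cluster variables, and a *face* is a subset of a cluster. Let $b^s$ be the exchange matrix, with the sign convention of [BR], where it is called $v$. Put $L_\epsilon(x)=\epsilon\log(1+e^{x/\epsilon})$ for $\epsilon>0$, and $L_0(x)=[x]_+=\max(x,0)$.

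For $\epsilon\ge0$, let $X_\epsilon$ be the space with global charts $x^s\in\mathbb R^s$ related as follows. If $s'$ is obtained from $s$ by exchanging $k$ for $k'$, then
$$x^{s'}_{k'}=-x^s_k,\qquad x^{s'}_j=x^s_j+[b^s_{kj}]_+L_\epsilon(x^s_k)-[-b^s_{kj}]_+L_\epsilon(-x^s_k).\tag{2}$$
Thus $X_1=\mathcal X_{\mathbb R_+}$ and $X_0=\mathcal X_{\mathbb R^t}$. Put $\mathcal L_\epsilon=X_\epsilon\times X_0$, so that $\mathcal L_1=\mathcal L$. It has charts $w^s=w^s_\epsilon=x^s+\mathrm iy^s$, where $y^s$ is the chart on the second factor.

Fix a cluster $a$ whose quiver is *bipartite*, meaning that every vertex is a source or a sink. Use $w^a$ to identify every $\mathcal L_\epsilon$ with $V=\mathbb R^{2n}$. Balls, norms and integrals refer to the Euclidean structure of $V$. By (2), the charts are uniformly bi-Lipschitz, preserve measure, and satisfy $|w^s_\epsilon-w^s_0|\le C\epsilon$. Dilation by $r>0$ identifies $\mathcal L_\epsilon$ with $\mathcal L_{r\epsilon}$.

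The *cell* $C_s=\{y^s\ge0\}\subset V$ is independent of $\epsilon$. It is the product of $\mathbb R^n$ with a maximal cone of the $g$-vector fan, which is complete and simplicial [BR, §4]. Adjacent cells meet in *walls*. For a cluster variable $i$, define a continuous function $v_i\ge0$ on $V$ by setting $v_i|_{C_s}=y^s_i$ if $i\in s$, and $v_i|_{C_s}=0$ otherwise. For a face $J$, put
$$N_J=\{v_j>0\text{ for all }j\in J\}.$$
This open set meets only the cells $C_s$ with $s\supset J$.

### Cluster algebras

For a polynomial $P$ with nonnegative coefficients, write $P^\epsilon(x)=\epsilon\log P(e^{x/\epsilon})$. This is a convex function.

**(C1)** For clusters $o,s$ we have
$$x^o_j=(\text{linear in }x^s)-\sum_{k\in o}b^o_{kj}P_k^\epsilon(x^s),$$
where $P_k$ is the $F$-polynomial of $k$ with respect to $s$ [FZ4, Proposition 3.13]. Its coefficients are nonnegative [LS].

**(C2)** Let $(j\|i)$ be the exponent of $j$ in the denominator of $i$, expanded in any cluster containing $j$. It is $-1$ if $i=j$, zero if $i\ne j$ lie in a common cluster, and positive otherwise [CP, CL]. For numbers $e_i$ and a mutation as in (2), put
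$$M(e)=\max_\pm\sum_{i\in s}[\pm b^s_{ki}]_+e_i .$$
Then $e_i=(j\|i)$ satisfies $e_k+e_{k'}=M(e)$ [FZ4, (7.7)].

**(C3)** The clusters containing a face $J$ are connected by mutations outside $J$. After deleting $J$, they are the clusters of a finite type cluster algebra of rank $n-|J|$. In particular, one of them has a bipartite quiver outside $J$ [FZ2, CL].

### Complex structures

For $\epsilon>0$, [BR, Theorem 1.2 and §11] make $\mathcal L_\epsilon$ a complex manifold with the following property. Near each point of the closed cell $C_s$, the map $w^s|_{C_s}$ extends to a holomorphic chart $\hat w^s$. Across a wall these charts are related by the analytic continuation of (2).

Holomorphic charts are therefore locally bi-Lipschitz for the metric of $V$. Since $V$ is simply connected, the forms $\pm\bigwedge_j d\hat w^s_j$ glue to a holomorphic volume form $\Omega$, whose associated measure is Lebesgue measure up to a constant.

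For $\epsilon=0$, put
$$\Delta=\bigcup_s\bigcup_{k\in s}\{p\in C_s:w^s_k(p)=0\}.$$
This is a polyhedral set of real codimension two. The description of $\mathcal S$ in [BR, Lemma 8.2], together with sign coherence [BR, Theorem 4.3], says that $\mathcal S=V\setminus\Delta$. The holomorphic charts of $\mathcal S$ restrict on each cell to invertible linear functions of $w^s$, and $t\in\mathbb C$ acts locally by multiplying them by $e^t$. Real $t$ act by dilations, and $\pi\mathrm i$ acts as $T$ [BR, §8].

Let $\mathcal O_0$ be the sheaf of continuous functions on $V$ that are holomorphic in $w_0^s$ on the interior of each cell. By Morera's theorem, these are exactly the continuous functions that are holomorphic on $\mathcal S$.

Under $\mathcal S\cong\operatorname{Stab}(\mathcal D)/\operatorname{Br}$, cells correspond to orbits of hearts, and the $w^s_i$ are the central charges of the simple objects [BR, §9]. By [QW, Theorems A, B and §1.1], every heart has finitely many tilts, $\operatorname{Stab}(\mathcal D)$ is contractible, and $\operatorname{Br}$ is the Artin group of $W$ and acts freely.

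## 3. Plurisubharmonic functions

In this section $\epsilon>0$, and psh means plurisubharmonic. Let $f$ be a continuous real function that is smooth in $w^s$ on each closed cell. On the wall between $C_s$ and $C_{s'}$, define its *jump* by
$$[f]=\partial_{v_k}f|_{C_s}+\partial_{v_{k'}}f|_{C_{s'}}-\sum_{j\in s\cap s'}\theta_j\,\partial_{v_j}f,$$
where $\theta_j=\theta[b^s_{kj}]_++(1-\theta)[-b^s_{kj}]_+$ and $\theta=L_\epsilon'(x^s_k)\in(0,1)$. Functions of the factor $X_\epsilon$ alone have zero jump.

**Lemma 3.1.** *The current $dd^cf$ is the sum of the forms $dd^cf$ on the open cells and the wall terms $[f]\,\delta(t)\,dt\wedge d^ct$, where $t=\operatorname{Im}\hat w^s_k$. So $f$ is psh if it is psh on the open cells and its jumps are nonnegative.*

*Proof.* Differentiate (2) in the chart $\hat w^s$. On the wall, $\partial_t\hat w^{s'}_{k'}=-\mathrm i$ and $\partial_t\hat w^{s'}_j=\mathrm i\theta_j$. So $[f]$ is the jump of $\partial_tf$ from $t<0$ to $t>0$. This gives the formula away from the codimension two faces of the cells.

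To cross these faces, multiply a test form by a cutoff vanishing within distance $r$ of them. Its gradient is $O(1/r)$ and is supported on a set of volume $O(r^2)$. Since $f$ is locally Lipschitz, the error after one integration by parts is $O(r)$. ∎

We need three families of psh functions.

**The functions $\psi_j$.** By (C2) and Lemma 3.1,
$$\psi_j=\sum_i(j\|i)\,v_i$$
is psh. It equals $-v_j$ on $N_j$ and is nonnegative elsewhere.

**The functions $\rho_J$.** Put $c_i=\sum_j[(j\|i)]_+\ge1$. For fixed $j$, the numbers $e_i=[(j\|i)]_+$ satisfy $e_k+e_{k'}=M(e)$ unless $j\in\{k,k'\}$. In those two cases the left side is $1$ and the right side is $0$. Summing over $j$ gives
$$c_k+c_{k'}\ge M(c)+2 .$$
Inequalities of this kind appear in [CFZ].

For a face $J$, it follows that $H_J=\sum_{i\notin J}c_iv_i$ has jumps at least $2$ on $N_J$. There, the jumps of $H_J^2$ are at least $4H_J$, and those of $\sum_{i\notin J}v_i^2$ are at least $-CH_J$. So for a large constant $K$, the function
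$$\rho_J=H_J+KH_J^2+\sum_{i\notin J}v_i^2$$
is psh on $N_J$, with $[\rho_J]\ge2$.

**The function $\ell_\epsilon$.** For $j\in a$, choose a sign $\kappa_j$ with $\kappa_jb^a_{kj}\le0$ for all $k$. By (C1), $\eta_j=\kappa_jx^a_j$ is convex in every chart. Mutating $a$ at all neighbours of $j$ gives a cluster $a_j$ in which column $j$ of the exchange matrix has changed sign. So $\eta_j'=-\kappa_jx^{a_j}_j$ is also convex in every chart, and (2) gives $\eta'_j\ge-\eta_j$. Hence
$$\ell_\epsilon=\epsilon\log\sum_{j\in a}\big(e^{\eta_j/\epsilon}+e^{\eta'_j/\epsilon}\big)\ \ge\ \max_j|x_j^a| .$$
This function is convex in every chart, so it is psh.

Put $\varphi_\epsilon=\rho_\emptyset+\ell_\epsilon$. It converges uniformly to a function $\varphi_0$ as $\epsilon\to0$. For $\epsilon\le1$,
$$c|p|\le\varphi_\epsilon(p)\le C(1+|p|^2).$$

**Proposition 3.2.** *$\mathcal L_\epsilon$ is Stein. Let $\psi$ be a continuous psh function on it, and let $\beta$ be a $\bar\partial$-closed $(0,1)$-form. Whenever the right side below is finite, there is a function $g$ with $\bar\partial g=\beta$ and*
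$$\int|g|^2e^{-\varphi_\epsilon-\psi}\le C\int|\beta|^2e^{-\varphi_\epsilon-\psi}.$$
*The constant depends only on $Q$.*

*Proof.* On each cell, $\mathrm i\partial\bar\partial\varphi_\epsilon\ge c\sum_j\mathrm i\,dw^s_j\wedge d\bar w^s_j$, and the wall terms are nonnegative. So $\varphi_\epsilon$ is a continuous strictly psh exhaustion, and $\mathcal L_\epsilon$ is Stein [N].

We use Hörmander's estimate in the form [De, Théorème 5.1]. On a Stein manifold with psh weight $\varphi$, a closed $(n,1)$-form $\beta'$ equals $\bar\partial g'$ with $\int|g'|^2e^{-\varphi}\le\int|\beta'|^2e^{-\varphi}$, where $\beta'$ is measured by the absolutely continuous part of $\mathrm i\partial\bar\partial\varphi$. Apply this to $\beta'=\beta\wedge\Omega$ and $\varphi=\varphi_\epsilon+\psi$. ∎

## 4. A uniform Hölder estimate

**Proposition 4.1.** *There are $\gamma,C>0$, depending only on $Q$, such that for every $\epsilon>0$ and every holomorphic $f$ on a ball $B=B(p,r)\subset\mathcal L_\epsilon$,*
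$$|f(q)-f(p)|\le C\Big(\frac{|q-p|}{r}\Big)^{\gamma}\sup_B|f|\quad(q\in B),\qquad |f(p)|^2\le Cr^{-2n}\int_B|f|^2 .$$

The difficulty is that (2) has second derivatives of size $1/\epsilon$. We get around this by using that they are much smaller in the radial direction.

**Lemma 4.2.** *There are constants $R,A$ with the following property. Let $J$ be a face with $|J|<n$, suppose $\bar B(q,R)\subset N_J$, and let $g$ be pluriharmonic near this ball. Then some $q'\in\partial B(q,R)$ satisfies*
$$g(q')\le g(q)+A\rho_J(q')-2 .$$

*Proof.* Choose a cluster $o\supset J$ whose quiver on $I=o\setminus J$ is bipartite. Choose signs $\kappa_i$ with $\kappa_ib^o_{ki}\le0$ for $i,k\in I$. Put
$$\lambda=\sum_{i\in I}\kappa_ix^o_i+\sum_{i\text{ isolated in }I}L_\epsilon(x^o_i).$$

Let $s\supset J$, and write $x'=(x^s_i)_{i\notin J}$. By (C1) and (C3):

- each $x^o_i$ is a linear function of $x^s$ plus a linear combination of the functions $P_k^\epsilon(x')$, $k\in I$;
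- $\lambda$ is a linear function of $x'$ plus a sum of functions $P^\epsilon(x')$, among which every nonconstant $P_k^\epsilon$ occurs.

For isolated $k$, the second claim holds because $P_k$ is $1$ or $1+X$.

At a given point, choose a unit vector $\xi\in\mathbb R^{s\setminus J}$ with $x'=|x'|\xi$. Let $D$ and $D'$ be differentiation along the constant vector $\xi$ in the variables $x^s$ and $y^s$ respectively.

The quantity $\epsilon D^2P^\epsilon$ is the variance of $\langle\mu,\xi\rangle$, when each exponent $\mu$ of $P$ is weighted by its term in $P(e^{x'/\epsilon})$. Put $e_\mu=\max_{\mu'}\langle\mu'-\mu,\xi\rangle\in[0,C]$. The variance is at most $C\sum_\mu e_\mu^2\exp(-e_\mu|x'|/\epsilon)$. Hence
$$0\le D^2P^\epsilon\le \frac{C}{\epsilon+|x'|}.$$
Since $|\lambda|\le C(\epsilon+|x'|)$, we obtain
$$|D^2x^o|\le C\,D^2\lambda,\qquad 0\le|\lambda|\,D^2\lambda\le C.\tag{3}$$

Let $\mathsf d=|w^o-w^o(q)|^2$, and fix $R$ so that $\mathsf d\ge4$ on $\partial B(q,R)$. We claim that for suitable constants $A_1$ and $A$, the function
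$$\Psi=A\rho_J+\sin(A_1\lambda)-\mathsf d-g$$
has no local maximum in $B(q,R)$.

At an interior point of a cell, apply $\square=D^2+D'^2$, the Laplacian along a complex line. We have $\square g=0$ and $\square\rho_J\ge2$. By (3), $\square\mathsf d\le C_1(1+D^2\lambda)$ for some constant $C_1$. Take $A_1=2C_1$. Then
$$\square\Psi\ge2A-C+C_1\big(2\cos(A_1\lambda)-1\big)D^2\lambda .$$
If $|A_1\lambda|\le1$, the last term is nonnegative. Otherwise it is bounded, by (3). So $\square\Psi>0$ for large $A$.

On the walls, $[\Psi]\ge2A-C\ge1$ for large $A$. Take a holomorphic chart centred at any point of a closed wall. By Lemma 3.1, the Laplacian of $\Psi$ is at least a bounded function plus a positive multiple of surface measure on that wall. On a ball of radius $r$, these have masses of order $r^{2n}$ and $r^{2n-1}$ respectively. So the spherical means of $\Psi$ strictly increase for small $r$. This proves the claim.

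Hence $\Psi(q')\ge\Psi(q)\ge-1-g(q)$ for some $q'\in\partial B(q,R)$. Since $\Psi(q')\le A\rho_J(q')-3-g(q')$, the lemma follows. ∎

*Proof of Proposition 4.1.* Call a point of $C_s$ *deep* if $v_i\ge1$ for all $i\in s$. Given $p$, fix a deep point $q^*$ at bounded distance from $p$. We first show that there are constants $R_*,C$ such that every positive pluriharmonic $g$ on $B(p,R_*)$ satisfies
$$g(q^*)\le C\inf_{B(p,1)}g.\tag{4}$$

Write $q\leadsto q'$ if $|q-q'|\le C$ and $g(q')\le Cg(q)$. We join any $q\in B(p,1)$ to $q^*$ by a bounded number of such moves. Each uses $g$ only within a bounded distance, and this determines $R_*$.

*Raising a coordinate.* If $v_j(q)\ge c$, we can increase $v_j$ by any bounded amount, keeping the other coordinates in the cell fixed. This is Harnack's inequality in the half-plane of the variable $w^s_j$.

*Reaching a deep point.* Start with $J=\emptyset$. Suppose $v_j(q)\ge c$ for $j\in J$, where $|J|<n$. Raise these coordinates until they are at least $1$ on $\bar B(q,R)$. If $H_J(q)\le1$, apply Lemma 4.2 to $g/g(q)$. It gives
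$$0<g(q')/g(q)\le A\rho_J(q')-1\le C .$$
So $q\leadsto q'$ and $H_J(q')\ge c$. If $H_J(q)>1$, put $q'=q$. In both cases some $i\notin J$ has $v_i(q')\ge c$, and we add it to $J$. After $n$ steps and a final raising, we reach a deep point.

*Moving within a cell.* Two deep points of one cell at bounded distance are related by the ordinary Harnack inequality in the chart $w^s$.

*Crossing a wall.* Suppose the wall between $C_s$ and $C_{s'}$ passes within bounded distance of $p$, and put $J=s\cap s'$. The function $t=v_k-v_{k'}$ is pluriharmonic on $N_J$. Choose a constant $A_2\ge1$ such that $A\rho_J\le A_2|t|$ on every ball $\bar B(q,R)\subset N_J$ with $|t(q)|\le1$.

By Harnack's inequality in $C_s$, we can move from a deep point to a point $q$ with $t(q)=1/(2A_2)$ and with $v_j\ge1$ on $\bar B(q,R)$ for $j\in J$. Lemma 4.2, applied to $g/g(q)+A_2t$, gives
$$0<g(q')/g(q)\le-\tfrac12+A_2\big(|t(q')|-t(q')\big)\le C .$$
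So $q\leadsto q'$ and $v_{k'}(q')\ge1/(4A_2)$. Raising $v_{k'}$ gives a deep point of $C_{s'}$.

The cells are convex. A generic perturbation of the segment from our first deep point to $q^*$ therefore crosses a bounded number of walls, one at a time, within bounded distance of $p$. This proves (4).

Let $u$ be a bounded pluriharmonic function on $B(p,R_*)$. Apply (4) to $\sup u-u$ and to $u-\inf u$, and add. This gives
$$\operatorname{osc}_{B(p,1)}u\le(1-1/C)\operatorname{osc}_{B(p,R_*)}u .$$
Since $\epsilon$ is arbitrary, dilation gives the same inequality at every scale. Iterating it proves the first estimate.

For the second, we may assume $f$ is nonzero and holomorphic near $\bar B$. Let $q$ maximise $d^n|f|$, where $d$ is the distance to $\partial B$. Then $|f|\le2^n|f(q)|$ on $B(q,d(q)/2)$. By the first estimate, $|f|\ge|f(q)|/2$ on $B(q,c\,d(q))$. Hence
$$\int_B|f|^2\ge c\,d(q)^{2n}|f(q)|^2\ge c\,r^{2n}|f(p)|^2.\qquad∎$$

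Arzelà–Ascoli and the convergence $w^s_\epsilon\to w^s_0$ now give the following.

**Corollary 4.3.** *Let $U\subset V$ be open. Let $f_\epsilon$ be holomorphic on $U\subset\mathcal L_\epsilon$ and bounded in $L^2_{\rm loc}(U)$ as $\epsilon\to0$. Then a subsequence converges locally uniformly to a locally Hölder element of $\mathcal O_0(U)$.*

We also need to pass in the other direction. Write $\bar\partial_\epsilon$ for the operator on $\mathcal L_\epsilon$; for $\epsilon=0$ it is defined almost everywhere, cell by cell.

**Lemma 4.4.** *A locally Hölder section of $\mathcal O_0$ lies locally in $W^{1,r}$ for some $r>2$. Moreover, there is a finite union of hyperplanes $\Pi\subset V$ such that every $f\in W^{1,2}_{\rm loc}$ satisfies*
$$|\bar\partial_\epsilon f-\bar\partial_0f|\le C|df|\,e^{-c\operatorname{dist}(\cdot,\Pi)/\epsilon}\quad\text{a.e.}\tag{5}$$

*Proof.* Let $\Delta^+$ be the union of $\Delta$ and the codimension two faces of the cells, and put $d=\operatorname{dist}(p,\Delta^+)$. For small $c$, the ball $B(p,cd)$ meets at most one wall. If it meets one, the corresponding $x_k^s$ has constant sign on the ball. So $w^s|_{C_s}$ extends piecewise linearly to a uniformly bi-Lipschitz holomorphic chart of $\mathcal S$ on this ball.

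For a $\gamma$-Hölder section, Cauchy's estimate gives $|df|\le Cd^{\gamma-1}$. Since $\Delta^+$ is polyhedral of codimension two, $f\in W^{1,r}_{\rm loc}$ whenever $r(1-\gamma)<2$.

For (5), let $\Pi$ consist of the hyperplanes on which two monomials of an $F$-polynomial with respect to $a$ have equal size. The gradient of $P^\epsilon$ differs from the dominant exponent of $P$ by at most $Ce^{-c\operatorname{dist}(\cdot,\Pi)/\epsilon}$. By (C1), the coframes $dw^s_\epsilon$ and $dw^s_0$ differ by at most a multiple of this. The same then holds for the projections onto $(0,1)$-forms. ∎

## 5. Proof of Theorem A

### 5.1. The group action and the fundamental group

**Lemma 5.1.** *The action of $\mathbb C$ on $\mathcal S$ extends to a continuous action on $V$ by bi-Lipschitz maps preserving $\mathcal O_0$. Every nonzero orbit meets some $N_j$.*

*Proof.* Real $t$ act by dilations. For $|\theta|\le\pi$, rotating a stability condition by $\theta$ replaces its heart by a tilt. There are finitely many cells and finitely many tilts. So
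$$w^{s'}(\mathrm i\theta\cdot p)=e^{\mathrm i\theta}B\,w^s(p),$$
where $s,s'$ and the matrix $B$ depend on $p$ and $\theta$ but range over a fixed finite set. Thus $p\mapsto\mathrm i\theta\cdot p$ is a continuous selection from finitely many uniformly Lipschitz maps. It is therefore uniformly Lipschitz along segments in $\mathcal S$, and hence on $\mathcal S$, because $\Delta$ has codimension two. The extension follows by density.

A nonzero point outside all $N_j$ has $y=0$. So $w^s(p)\in\mathbb R^s_{\ge0}$ for some $s$, and rotation by $\pi/2$ moves it into some $N_j$. ∎

Call a point of $\Delta\cap C_s$ *simple* if $w^s_k=0$ for one $k$ and $v_j>0$ for all other $j\in s$. Simple points are dense in $\Delta$. A *meridian* is a loop freely homotopic to a small positive circle in the variable $w^s_k$ around a simple point.

**Lemma 5.2.** *Let $Q$ be connected. Under the isomorphism $\pi_1(\mathcal S)\cong\operatorname{Br}$:*

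1. *the meridians are the conjugates of the standard generators $\sigma_1,\dots,\sigma_n$;*
2. *the path $\theta\mapsto\mathrm i\theta\cdot p$, $0\le\theta\le(h+2)\pi$, is closed and represents the central element $(\sigma_1\cdots\sigma_n)^h$.*

*Proof.* These facts are known; we recall the argument. Write $\operatorname{Tw}_S$ for the spherical twist, so that $\operatorname{Tw}_S(S)=S[-2]$.

Along a meridian, the heart $\mathcal A$ is tilted at a simple object $S$ and then at $S[-1]$. The result is $\operatorname{Tw}_S\mathcal A$ [BR, §9.1], so the meridian represents $\operatorname{Tw}_S$. The simple objects of a simple tilt are obtained from the old ones by shifts and twists. Hence $\operatorname{Tw}_S$ is conjugate to a standard generator. Each generator occurs, by taking the standard heart. This proves (1).

For (2), the functor $\iota\colon D^b(Q)\to\mathcal D$ satisfies
$$\operatorname{Hom}^\bullet(\iota E,\iota E')=\operatorname{Hom}^\bullet(E,E')\oplus\operatorname{Hom}^\bullet(E',E)^*[-3]$$
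by [K, Lemma 4.4]. So it takes left mutations of exceptional pairs to spherical twists. Consequently $\mathsf c=\operatorname{Tw}_{\iota E_1}\cdots\operatorname{Tw}_{\iota E_n}$ is unchanged by mutations of a full exceptional sequence. For the sequence of simple modules, suitably numbered, it is $\sigma_1\cdots\sigma_n$.

Up to shift, every indecomposable $E$ is the last term of a mutation of that sequence [CB]. Mutating the last term through all the others applies the Serre functor $\nu$ [Bo]. Thus $\mathsf c(\iota E)=\iota(\nu E)[-2]$. Since $\nu^hE\cong E[h-2]$, the element $\mathsf c^h$ acts on the standard simple objects as $[-h-2]$. This is also the effect of rotation by $(h+2)\pi$. ∎

### 5.2. Local coordinates

We prove the following statement by induction on $n$, for all disjoint unions of ADE quivers.

> $(*)$ There is a locally Hölder homeomorphism $F\colon V\to\mathfrak h/W$ with components in $\mathcal O_0(V)$. It maps $\Delta$ onto the discriminant, and its Jacobian in the charts $w^s_0$ on the cells is a nonzero constant up to sign.

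For $n=1$, take $F=w^a$; Theorem A is then immediate. Disconnected quivers give products. So assume $Q$ is connected, $n\ge2$, and $(*)$ holds in smaller ranks. Put $M=V\setminus\{0\}$.

Fix a cluster variable $j$, and use primes for the objects of rank $n-1$ obtained by deleting $j$, as in (C3). Forgetting the coordinate $w_j$ defines a map $\operatorname{pr}_\epsilon\colon N_j\to\mathcal L'_\epsilon$ whose fibres are half-planes. For $\epsilon>0$ it is a holomorphic submersion. Also $N_j\cap\Delta=\operatorname{pr}_0^{-1}(\Delta')$.

Fix a cluster $o\ni j$. On each cell $C_s$ with $s\ni j$, formula (2) gives
$$w^o_j=w^s_j+\tau_s\circ\operatorname{pr}_\epsilon,$$
where $\tau_s$ is uniformly Lipschitz. The forms $\bar\partial\tau_s$ define a uniformly bounded $(0,1)$-form $\beta_\epsilon$ on $\mathcal L'_\epsilon$. It is closed, because locally it is $\bar\partial$ of the restriction of $w^o_j$ to a holomorphic section of $\operatorname{pr}_\epsilon$.

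Solve $\bar\partial g_\epsilon=\beta_\epsilon$ by Proposition 3.2. Then $u_\epsilon=w^o_j-g_\epsilon\circ\operatorname{pr}_\epsilon$ is holomorphic on $N_j$ and bounded in $L^2_{\rm loc}$ as $\epsilon\to0$. By Corollary 4.3, a subsequence converges to a locally Hölder function $u\in\mathcal O_0(N_j)$. The difference $u-w^o_j$ is constant on the fibres of $\operatorname{pr}_0$.

It follows that
$$z=(F'\circ\operatorname{pr}_0,\ u)\colon N_j\to\mathbb C^n$$
is injective, and hence an open embedding. It has constant nonzero Jacobian up to sign, is biholomorphic off $\Delta$, and maps $\Delta$ to a hypersurface. By Riemann's extension theorem, it identifies $\mathcal O_0$ with the sheaf of holomorphic functions.

Together with Lemma 5.1, this proves three facts.

- $(M,\mathcal O_0)$ is a complex manifold with locally Hölder charts and a holomorphic $\mathbb C$-action.
- $\Delta\cap M$ is a complex hypersurface.
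- The square of $\Omega_0=\pm\bigwedge_i dw^s_i$ extends to a nowhere vanishing holomorphic section of $K_M^{\otimes2}$.

Near a simple point of $\Delta$, write $w_k=w_k^s$, and let $w_i$ ($i\neq k$) be the analytic continuation of $w_i^s|_{C_s}$. By (2), a meridian fixes $w_k$ and adds a multiple of $w_k$ to each $w_i$. So
$$w_i=z_i+\mu_i\,w_k\log w_k\qquad(i\ne k),\tag{6}$$
where the $\mu_i$ are constants and the $z_i$ are single-valued and bounded, hence holomorphic on $M$ near the point. Since $dw_k\wedge\bigwedge_i dz_i=\pm\Omega_0$, the functions $(w_k,z_i)$ are local coordinates on $M$.

### 5.3. Global functions

Say that $f$ has *weight* $m$ if $f(t\cdot p)=e^{mt}f(p)$ for all $t\in\mathbb C$.

**Lemma 5.3.** *There is a finite holomorphic map $M\to\mathbb C^n\setminus\{0\}$ whose components all have the same positive weight.*

*Proof.* We first show that $\mathcal O_0(V)$ contains local coordinates at every $p\in M$. By Lemma 5.1 we may assume $p\in N_j$. Put
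$$\Theta_\epsilon=\max\{0,\ \psi_j+\tfrac12v_j(p),\ \varphi_\epsilon-\varphi_0(p)-1\}.$$
This is psh for $\epsilon>0$, and $\{\Theta_0=0\}$ is a compact neighbourhood of $p$ in $N_j$. Choose a smooth cutoff $\chi$, compactly supported in $N_j$ and equal to $1$ near this set.

Let $f$ be a component of the chart $z$. By Lemma 4.4, $\bar\partial_\epsilon(\chi f)\to f\,\bar\partial_0\chi$ in $L^2$. Solve $\bar\partial_\epsilon g=\bar\partial_\epsilon(\chi f)$ by Proposition 3.2 with $\psi=l\Theta_\epsilon$, where $l>0$. Apply Corollary 4.3 to $\chi f-g$. We obtain $f_l\in\mathcal O_0(V)$ with
$$\int|f_l-\chi f|^2e^{-\varphi_0-l\Theta_0}\le C\int|f\,\bar\partial_0\chi|^2e^{-\varphi_0-l\Theta_0}.$$
The right side tends to zero as $l\to\infty$. So $f_l\to f$ in $L^2$ near $p$. Since $z$ preserves measure up to a constant, Cauchy's estimates give $C^1$ convergence in the chart $z$. This produces the required local coordinates.

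By Lemma 5.2, the action factors through $\mathbb C/\pi\mathrm i(h+2)\mathbb Z$. By Fejér's theorem, each element of $\mathcal O_0(V)$ is a locally uniform limit of finite sums of functions of rational weight. Continuity at $0$ forces the nonconstant summands to have positive weight.

By compactness of the unit sphere, finitely many functions of positive rational weight therefore define an immersion $M\to\mathbb C^N$. They have no common zero on $M$, since otherwise a ray would be contracted. By homogeneity, the map $M\to\mathbb C^N\setminus\{0\}$ is proper, hence finite.

Replace the components by powers of equal weight. The image is then an $n$-dimensional algebraic cone without its vertex, by the theorems of Remmert and Chow. Compose with a generic linear projection. ∎

### 5.4. Constructing the roots

Let $U\to\mathcal S$ be the Galois cover defined by $\operatorname{Br}\to W$. By the Grauert–Remmert theorem, it extends uniquely to a finite cover $\widetilde M\to M$ with $\widetilde M$ normal and connected. The $\mathbb C$-action lifts to $\widetilde M$.

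The composite $\widetilde M\to\mathbb C^n\setminus\{0\}$ is finite. Its branch locus and the image of $\Delta$ are analytic cones, and so are algebraic. By the Riemann existence theorem [SGA1, XII, §5], $\widetilde M$ is a normal quasi-projective variety and $U$ is Zariski open in it. Elements of $W$ and of $\mathbb C$ act algebraically, since they cover linear maps.

**Units on $U$.** The group $\pi_1(U)$ is the pure braid group. It is generated by squares of meridians, by Lemma 5.2, and these bound discs in the smooth locus of $\widetilde M$. So a smooth projective compactification $\bar U$ of that locus is simply connected. By Hodge theory, $\operatorname{Pic}\bar U$ injects into $H^2(\bar U,\mathbb Z)$. The Gysin sequence is
$$0\to H^1(U,\mathbb Z)\to\{\text{divisors supported on }\bar U\setminus U\}\to H^2(\bar U,\mathbb Z).$$
It shows that every class in $H^1(U,\mathbb Z)$ is the winding class of an algebraic unit on $U$, unique up to a constant.

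For a reflection $r\in W$, let $\nu_r\colon\pi_1(U)\to\mathbb Z$ be the winding number about the mirror of $r$. Here we use Brieskorn's identification of the pure braid group with $\pi_1(\mathfrak h_{\rm reg})$. On the square of a meridian with image $r'\in W$, the value of $\nu_r$ is $\delta_{rr'}$. On the central element $(\sigma_1\cdots\sigma_n)^h$, all $\nu_r$ take the same value. Their sum there is $nh/2$, the number of reflections, so this value is $1$.

Let $f_r$ be a unit with class $\nu_r$. It has the following properties.

**(a)** Each component of $\widetilde M\setminus U$ is fixed pointwise by a reflection $r'$, the image of its meridian, and $f_r$ has order $\delta_{rr'}$ along it. By normality, $f_r$ is regular on $\widetilde M$.

**(b)** By uniqueness, $W$ permutes the lines $\mathbb Cf_r$ according to conjugation of reflections. Also $r\cdot f_r=-f_r$, because $f_r$ vanishes to first order on a divisor fixed by $r$.

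**(c)** By uniqueness again, $f_r$ has a weight. By Lemma 5.2(2), it winds once during rotation by $(h+2)\pi$. So its weight is $2/(h+2)$.

**The $f_r$ have no common zero.** By (a), a common zero would be fixed by $W$. By (c) and Lemma 5.1, we may assume it lies over some $N_j$. The preimage of $N_j$ is then connected. By normality it stays connected after removing the preimage of $\Delta$. So $\pi_1(N_j\setminus\Delta)\to W$ is onto.

But $N_j\setminus\Delta$ is homeomorphic to the product of $\mathcal S'$ and a half-plane. By Lemma 5.2 for the components of the smaller quiver, its fundamental group is generated by $n-1$ meridians. This is a contradiction, since $n-1$ reflections cannot generate $W$.

Let $E$ be the span of the $f_r$. Evaluation defines a $W$-equivariant map $\widetilde M\to E^*\setminus\{0\}$, which is proper by (c). Its fibres are compact analytic subsets of a space finite over $\mathbb C^n\setminus\{0\}$, so they are finite. Hence $\dim E\ge n$.

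**$E$ is the reflection representation.** For $f\in E$, the function $f-r\cdot f$ vanishes on the zero divisor of $f_r$. So $(f-r\cdot f)/f_r$ is holomorphic on $\widetilde M$ and has weight zero. Its modulus attains a maximum over the unit sphere of $V$, so it is constant. Thus
$$f-r\cdot f\in\mathbb Cf_r .$$

Let $r_1,\dots,r_n$ be the simple reflections and put $f_i=f_{r_i}$. The span of the $f_i$ is $W$-stable, so it equals $E$ by (b). Hence the $f_i$ form a basis of $E$.

Write $r_i\cdot f_j=f_j-a_{ij}f_i$. By (b), $a_{ii}=2$, and $a_{ij}=0$ for distinct nonadjacent $i,j$. For adjacent $i,j$, the element $r_ir_j$ acts on the span of $f_i,f_j$ with order three and determinant one. Its trace $a_{ij}a_{ji}-2$ is therefore $-1$. Since the Dynkin diagram is a tree, we can rescale the $f_i$ so that $(a_{ij})$ is the Cartan matrix. Thus $E\cong\mathfrak h^*$, and each $f_r$ is a multiple of the corresponding root.

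**The isomorphism.** Dividing by $W$ gives a finite holomorphic map
$$F\colon M\to(\mathfrak h/W)\setminus\{0\}=\mathbb C^n\setminus\{0\}.$$
By (a), the preimage of the discriminant is $\Delta\cap M$. By (c), $F_j$ has weight $m_j$.

Since $\sum m_j=n$, the holomorphic function $(dF_1\wedge\dots\wedge dF_n)^2/\Omega_0^2$ on $M$ has weight zero. It is therefore constant, and it is nonzero because $F$ is finite. So $F$ is a covering of the simply connected space $\mathbb C^n\setminus\{0\}$, and hence a biholomorphism.

Setting $F(0)=0$ gives a homeomorphism $V\to\mathbb C^n$. It is locally Hölder on $M$ by §5.2, and near $0$ by homogeneity. This completes the induction.

### 5.5. Central charges

It remains to prove (1). We use a rigidity argument familiar from the theory of Dunkl connections [CHL].

The central charges define a flat torsion-free connection on $\mathfrak h_{\rm reg}$. So they satisfy $\partial_\xi\partial_\eta Z=\partial_{\Gamma(\xi,\eta)}Z$ for a holomorphic tensor $\Gamma$ on $\mathfrak h_{\rm reg}$. This tensor is $W$-equivariant, and its coefficients are homogeneous of degree $-1$.

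Above a simple point of $\Delta$, the functions $\zeta=\sqrt{w_k}$ and $z_i$ from (6) are local coordinates on $\mathfrak h$. The reflection in the mirror $\alpha=0$ through the point changes the sign of $\zeta$ and fixes the $z_i$. By (6),
$$\partial_\zeta^2Z=\zeta^{-1}\partial_\zeta Z+4\sum_i\mu_i\,\partial_{z_i}Z,$$
and the other second derivatives of $Z$ in these coordinates vanish. So, modulo holomorphic terms,
$$\Gamma\equiv\zeta^{-1}d\zeta^2\otimes\partial_\zeta\equiv\tfrac12\alpha^{-1}d\alpha^2\otimes\alpha^\vee .$$

Thus $\Gamma-\frac12\sum_{\alpha>0}\alpha^{-1}d\alpha^2\otimes\alpha^\vee$ extends holomorphically across an open piece of every mirror. By the identity theorem for its Laurent coefficients, it extends across all smooth points of the arrangement. By Hartogs' theorem it extends to $\mathfrak h$. Being homogeneous of degree $-1$, it vanishes. This proves Theorem A. ∎

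## 6. Proof of Theorem B

The finite group $\mathbb G$ acts on $\mathcal L_0$, preserving $\mathcal O_0$ and commuting with the $\mathbb C$-action. It therefore acts on the graded ring $\mathbb C[F_1,\dots,F_n]$. In each weight, choose a $\mathbb G$-stable complement to the decomposable elements. This gives basic invariants for which $\mathbb G$ acts linearly on the $F_j$. We use these from now on.

### 6.1. Coordinates on large open sets

By Lemma 4.4 and homogeneity, $\int|dF|^re^{-c|p|}<\infty$ for some $r>2$. Since $\bar\partial_0F=0$, inequality (5) and Hölder's inequality give
$$\int|\bar\partial_\epsilon F|^2e^{-\varphi_\epsilon}\le C\epsilon^{1-2/r}.$$

By Proposition 3.2, there are holomorphic maps $F_\epsilon\colon\mathcal L_\epsilon\to\mathbb C^n$ such that $F_\epsilon-F$ has $L^2$ norm $O(\epsilon^{1/2-1/r})$ on each compact set. By Proposition 4.1, these differences are also uniformly Hölder on compact sets. So on each compact set,
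$$\sup|F_\epsilon-F|=O(\epsilon^{\gamma'})$$
for some $\gamma'>0$. Subtracting constants, we may assume $F_\epsilon(0)=0$.

Give $\mathbb C^n$ the maximum norm, and let $D_r$ be the polydisc of radius $r$. Put $\Lambda=\operatorname{diag}(2^{-m_j})$, and define holomorphic maps
$$G_k\colon\mathcal L\to\mathbb C^n,\qquad G_k(p)=F_{2^{-k}}(2^{-k}p).$$
Then for some $\theta<1$,
$$|G_k-\Lambda^kF|\le C\theta^k\quad\text{on }\{\Lambda^kF\in\bar D_3\}.\tag{7}$$

From now on $k$ is large. Put $U_k=\{\Lambda^kF\in D_3\}\cap G_k^{-1}(D_2)$. Since $F$ is a homeomorphism, (7) shows that $G_k\colon U_k\to D_2$ is proper of degree $\pm1$. Its fibres are finite, because $\mathcal L$ is Stein, and local degrees of holomorphic maps are positive. So $G_k\colon U_k\to D_2$ is a biholomorphism.

By (7), the sets $U_k$ increase and exhaust $\mathcal L$. The transition maps $g_k=G_{k+1}\circ G_k^{-1}$ fix $0$ and satisfy
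$$g_k=\Lambda+O(\theta^k)\quad\text{on }D_2 .$$
By the Schwarz lemma, $|g_k(z)|\le\mu|z|$ for a fixed $\mu<1$.

### 6.2. Global coordinates

An increasing union of polydiscs need not be $\mathbb C^n$, so we must use the form of the $g_k$. We adapt the normal form method for attracting basins [RR, P].

Choose $\eta\in(\theta,1)$ outside the countable set $2^{\mathbb Q}$.

**Claim.** *For every $m\ge1$ and all large $k$, there are polynomial maps $\Psi_k$ of degree at most $m$, fixing $0$, such that $\Psi_k=\mathrm{id}+O(\eta^k)$ and*
$$E_k=\Psi_{k+1}\circ g_k-\Lambda\Psi_k$$
*vanishes to order at least $m$ at $0$.*

For $m=1$, take $\Psi_k=\mathrm{id}$. Suppose the claim holds for $m$, and note that $E_k=O(\eta^k)$ on $D_2$. To raise the order of vanishing, we add to $\Psi_k$ a homogeneous map $P_k$ of degree $m$. We need
$$P_{k+1}\circ dg_k(0)-\Lambda P_k=-E_k^{(m)},\tag{8}$$
where $E_k^{(m)}$ is the part of $E_k$ of degree $m$.

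First replace $dg_k(0)$ by $\Lambda$. Then (8) splits into finitely many scalar recursions $a_{k+1}-\kappa a_k=e_k$ for $k\ge k_0$, with $\kappa\in2^{\mathbb Q}$.

- If $\kappa<\eta$, solve forwards from $a_{k_0}=0$.
- If $\kappa>\eta$, take $a_k=-\sum_{l\ge k}\kappa^{k-l-1}e_l$.

In the norm $\sup_k\eta^{-k}|a_k|$, the solution operator has norm at most $1/|\kappa-\eta|$, independently of $k_0$. Restoring $dg_k(0)$ perturbs (8) by an operator of norm $O(\theta^{k_0})$. For large $k_0$, a Neumann series therefore solves (8) with $P_k=O(\eta^k)$. This proves the claim.

Choose $m$ with $\mu^m\|\Lambda^{-1}\|\le1$, and put $\Phi^{(k)}=\Lambda^{-k}\Psi_k\circ G_k$. The Schwarz lemma gives $|E_k(z)|\le C\eta^k|z|^m$. On $U_l$ we have $|G_k|\le2\mu^{k-l}$ for $k\ge l$. Hence, on $U_l$,
$$\big|\Lambda^l(\Phi^{(k+1)}-\Phi^{(k)})\big|=\big|\Lambda^{l-k-1}E_k\circ G_k\big|\le C\eta^k .$$
So $\Phi^{(k)}$ converges locally uniformly to a holomorphic map $\Phi\colon\mathcal L\to\mathbb C^n$, and
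$$|\Lambda^l\Phi-G_l|\le C\eta^l\quad\text{on }U_l.\tag{9}$$

By (9), for large $l$ the map $\Lambda^l\Phi\circ G_l^{-1}$ is injective on $D_1$, and its image contains $D_{1/2}$. The sets $U_l\cap G_l^{-1}(D_1)$ eventually contain any compact subset of $\mathcal L$, so $\Phi$ is injective. Its image contains $\Lambda^{-l}D_{1/2}$ for all large $l$, so $\Phi$ is surjective. Thus $\Phi$ is a biholomorphism.

### 6.3. Properties (1)–(4)

**(1)** The set $U_l$ contains $B(0,c2^l)$. Given a large $p$, choose $l$ with $p\in U_l$ and $2^l$ comparable to $|p|$. By (7) and (9),
$$|\Phi_j(p)-F_j(p)|\le C2^{lm_j}\eta^l .$$
This is (1), with $\delta=-\log_2\eta$.

**(2)** By (1) and homogeneity of $F$, the function $1+\sum_j|\Phi_j|^{1/m_j}$ is comparable to $1+|p|$. Cauchy's estimates on polydiscs of radii $(R^{m_1},\dots,R^{m_n})$ give (2).

**(3)** Let $g\in\mathbb G$ act on $\mathcal L$ by $g_{(1)}$ and on $\mathcal L_0$ by $g_{(0)}$. Write $F\circ g_{(0)}=B_gF$, where the matrix $B_g$ preserves weights. Since $|w_1^s-w_0^s|\le C$, the maps $g_{(1)}$ and $g_{(0)}$ of $V$ differ by a bounded amount.

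As $F$ is homogeneous and locally Hölder, the equivariant map
$$\widetilde\Phi=\frac1{|\mathbb G|}\sum_{g\in\mathbb G}B_g^{-1}\,\Phi\circ g_{(1)}$$
also satisfies (1), possibly with smaller $\delta$. By (2), $\widetilde\Phi_j-\Phi_j$ is a polynomial in the coordinates of weight less than $m_j$. So $\widetilde\Phi$ differs from $\Phi$ by a triangular automorphism of $\mathbb C^n$.

Replace $\Phi$ by $\widetilde\Phi$. Properties (1) and (2) persist, and $\mathbb G$ now acts linearly. Since $T$ acts on $\mathcal S$ as $\pi\mathrm i\in\mathbb C$, it multiplies $\Phi_j$ by $e^{\pi\mathrm im_j}=\omega^{d_j}$.

**(4)** Write $d\Phi_1\wedge\dots\wedge d\Phi_n=J\,\Omega$. For $r=1+|p|$, injectivity of $\Phi$ and (1) give
$$\int_{B(p,r)}|J|^2=\operatorname{vol}\Phi(B(p,r))\le Cr^{2\sum m_j}=Cr^{2n}.$$
By Proposition 4.1, $J$ is bounded. By Liouville's theorem it is constant. This proves Theorem B. ∎

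*Proof of Corollary C.* The map $\exp_{\mathcal L}$ is a $\mathbb G$-equivariant local biholomorphism, so the first assertion follows from Theorem B(3). A regular function $\vartheta$ is a Laurent polynomial in every cluster chart. So $\log|\vartheta\circ\exp_{\mathcal L}|\le C_\vartheta(1+|p|)$ on every cell. The growth bound follows because $1+|p|$ is comparable to $1+\sum_j|\Phi_j|^{1/m_j}$. ∎
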